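\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\begin{document}

\title{Restrictions of stable vector bundles to subvarieties of higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an effective restriction theorem for slope stable vector bundles along subvarieties that need not be complete intersections. It holds in every rank, codimension and characteristic. In particular, a stable bundle on projective space stays stable on every projectively normal subvariety that lies on no hypersurface of small degree. We give applications to space curves, to zero loci of vector bundles, and to maximal subsheaves and moduli of restricted bundles.
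\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the restriction of a slope stable vector bundle to a subvariety of arbitrary codimension. For divisors the subject is well developed. Mehta--Ramanathan \cite{MR} showed that stability is preserved on a general hypersurface section of large degree, and Flenner \cite{Fl} and Bogomolov \cite{Bo} found effective results. Langer proved an effective theorem in all dimensions and characteristics \cite[Thm.~5.2]{La}. For a vector bundle in characteristic zero it reads as follows.

\begin{thm*}[Langer]
Let $(X,H)$ be a smooth polarized variety of dimension $k\geq 2$, and let $E$ be a $\mu_H$-stable bundle of rank $r\geq2$. If $D\in|dH|$ is normal, then $E|_D$ is stable provided that
\[
d>\frac{r-1}{r}\bigl(2rc_2(E)-(r-1)c_1(E)^2\bigr)\cdot H^{k-2}+\frac{1}{r(r-1)H^k}.
\]
\end{thm*}

Later work includes a proof by wall-crossing \cite{Fe} and an extension to normal varieties \cite{La2}. These theorems reach higher codimension by iteration, so they apply to complete intersections. Paoletti raised the problem of finding conditions on an arbitrary subvariety that guarantee stability of the restriction \cite[Introduction and Problem 5.1]{Pa}. He obtained the following criterion in rank two on complex projective $3$-space. Here $\gamma$ is his stability constant of $E$ with respect to $C$, which is at most the Seshadri constant of $C$.

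\begin{thm*}[Paoletti]
Let $E$ be a stable bundle of rank two on $\P^3$ with $c_1(E)=0$, and let $C\subset\P^3$ be a smooth curve of degree $d$. Put $\alpha=\min\{1,\sqrt d(\sqrt{3/4}-\gamma\sqrt d)\}$. Then $E|_C$ is stable if
\[
c_2(E)<\min\left\{\frac{\gamma\deg N_{C/\P^3}-d}{4},\ \alpha(\gamma d-\alpha)\right\}.
\]
\end{thm*}

We give a criterion that holds in every rank and codimension, on every smooth projective variety $X\subset\P^n$. Let $Y\subsetneq X$ be a subvariety of positive dimension, and let $E_Y$ be the pullback of $E$ to the normalization of $Y$. The criterion involves three invariants of $Y$.
\begin{itemize}
\item $s(Y)$ is the least degree of a hypersurface containing $Y$ but not $X$.
\item $\nu(Y)$ is the least degree of a nonzero element in the conductor of the homogeneous coordinate ring of $Y$. It vanishes exactly when $Y$ is projectively normal.
\item $\beta(Y)$, defined in \eqref{eq:beta}, compares the degrees of divisors of $X$ with the degrees of their restrictions to $Y$. It vanishes when $X$ has Picard number one.
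\end{itemize}
Fix an integer $m\geq\deg X$ such that $H^1(\P^n,\I_X(k))=0$ for all $k\geq m$. Our main result is the following.

\begin{thm*}[\ref{thm:main}]
There is an effective constant $\kappa$, depending only on $n$, with the following property. Let $E$ be a slope stable, $a$-regular vector bundle of rank $r\geq2$ on $X$, and put $b=\max\{1,r\mu_X(E(a))\}$. Then $E_Y$ is slope stable if
\[
s(Y)\geq (rbm)^{\kappa}\,(\nu(Y)+1)\qquad\text{and}\qquad\beta(Y)\leq\frac1{6rbm}.
\]
\end{thm*}

The subvariety is not assumed to be general, or even normal. The linear dependence on $\nu(Y)$ is optimal for every stable bundle on $\P^n$ (Example \ref{ex:sharp}). The simplest case of the theorem is worth stating separately.

\begin{cor*}[\ref{cor:pn}]
Let $E$ be a slope stable, $a$-regular bundle of rank $r\geq2$ on $\P^n$. Then $E|_Y$ is slope stable for every projectively normal subvariety $Y$ of positive dimension that lies on no hypersurface of degree less than $\bigl(r\,c_1(E(a))\bigr)^\kappa$.
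\end{cor*}

The theorem also applies to the smooth curves with $s\gg0$ in any given liaison class in $\P^3$, and to normal zero loci of high twists of any vector bundle on $X$ (Corollaries \ref{cor:liaison} and \ref{cor:zero}). We deduce it from a stronger statement, Theorem \ref{thm:quotients}: every torsion-free quotient of $E_Y$ of bounded slope is the restriction of a quotient of $E$ with almost the same slope.

\begin{remark}
Our constant $\kappa$ is very large, and for complete intersections Langer's bound is far better. What is new is the class of subvarieties covered. The hypothesis is of a different kind from Paoletti's, and we do not claim to recover his numerical bound.
\end{remark}

The proof uses Hilbert functions in place of the Bogomolov inequality. A destabilizing quotient of $E_Y$ gives a rational map from $Y$ to a Grassmannian whose degree is at most a fixed multiple of $\deg Y$. We show that such a map is defined by forms of small degree (Proposition \ref{prop:forms}), so that it extends to $X$. We then show that the base locus of the extension cuts out a negligible divisor on $Y$ (Proposition \ref{prop:base}), so that the extension destabilizes $E$. In both steps we compare the Hilbert function of $Y$ with that of a fiber of a rational function. The difficulty is that, as the degree increases, the ideal of $Y$ coincides in turn with the ideals of larger varieties, whose singularities we do not control. The conductor of $Y$ itself allows us to carry the comparison through all of these ranges.

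Extension of maps of small degree from a divisor goes back to Serrano \cite{Se}, among others. Ciliberto--Lazarsfeld \cite{CL} studied linear series on projectively normal space curves by counting conditions, and minimal pencils in higher codimension are treated in \cite{HS,HLU,Pa}. The description of a Hilbert function through a chain of larger varieties is an idea of Chardin--Philippon \cite{CP}, developed by Walsh \cite{Wa}.

\subsection*{Structure of this paper}
Section \ref{sec:prelim} fixes notation and proves the estimates on Hilbert functions that we need. Section \ref{sec:main} contains the extension and restriction theorems. Section \ref{sec:appl} treats examples and applications.

\section{Preliminaries}\label{sec:prelim}
We work over an algebraically closed field $\Bbbk$ of characteristic $p\geq0$, and varieties are integral. Put $S=\Bbbk[x_0,\dots,x_n]$, and let $H$ be the hyperplane class. For a reduced closed subscheme $W\subset\P^n$, we write $R_W=S/I(W)$ and $h_W(k)=\dim(R_W)_k$. The notation $u\lesssim v$ means that $u\leq Cv$ for an effective constant $C$ that depends \emph{only on $n$}.

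\subsection{Slopes, heights and conductors}
Let $Y\subset\P^n$ be a variety of dimension $j\geq1$, with normalization $\overline Y$. For a Weil divisor $D$ and a torsion-free sheaf $F\neq0$ on $\overline Y$, put
\[
\mu_Y(D)=\frac{D\cdot H^{j-1}}{\deg Y},\qquad\mu_Y(F)=\frac{\mu_Y(c_1(F))}{\rk F}.
\]
The sheaf $F$ is \emph{slope stable} if $\mu_Y(G)>\mu_Y(F)$ for every torsion-free quotient $G$ with $0<\rk G<\rk F$.

A rational map $\psi:Y\dashrightarrow\P^N$ is given by a linear system without fixed components on $\overline Y$. Its \emph{height} $\htt(\psi)$ is $\mu_Y(D)$, where $D$ is any member of this system. The height of a rational function $\phi$ is the height of the map $(1:\phi)$.

The ring $\overline R_Y=\bigoplus_{k\geq0}H^0(\overline Y,\O(k))$ is a finite birational extension of $R_Y$. Hence the conductor $\{g\in R_Y: g\overline R_Y\subset R_Y\}$ is a nonzero homogeneous ideal. We denote its initial degree by $\nu(Y)$. If $g$ is a homogeneous element of the conductor, then $\overline Y\to Y$ is an isomorphism over $\{g\neq0\}$.

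If $Y$ is properly contained in a smooth variety $X\subset\P^n$, we define $s(Y)$ as in the introduction and set
\begin{equation}\label{eq:beta}
\beta(Y)=\sup_D\left|\frac{\mu_Y(\O_X(D)_Y)}{\mu_X(D)}-1\right|,
\end{equation}
where $D$ runs over the nonzero effective divisors on $X$.

The next lemma is a version of Mumford's argument with cones \cite{Mu}.

\begin{lemma}\label{lem:cones}
Let $D$ be an effective divisor of degree $t$ on a smooth variety $X\subset\P^n$. Then the ideal sheaf $\O_X(-D)$ is generated by forms of degree $t$. In particular, if $D$ contains $Y$, then $t\geq s(Y)$.
\end{lemma}
\begin{proof}
We may assume that $D$ is prime and $X\neq\P^n$. Fix $y\in X$. A general linear space $\Lambda$ of codimension $\dim X$ through $y$ meets $X$ in a finite set, is transverse to $X$ at $y$, and misses $D\setminus\{y\}$. Projection from a general hyperplane of $\Lambda$ is a finite map $\pi:X\to\P^{\dim X}$. It is \'etale at $y$, and $\pi^{-1}(\pi(y))\cap D\subset\{y\}$. Thus $\pi|_D$ is a closed immersion over a neighborhood of $\pi(y)$, and the equation of the hypersurface $\pi(D)$ generates $\O_X(-D)$ at $y$. This equation has degree at most $t$, and we multiply it by linear forms that do not vanish at $y$.
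\end{proof}

\subsection{Hilbert functions}
We start with a well-known weak form of Macaulay's theorem.

\begin{lemma}\label{lem:macaulay}
Let $h$ be the Hilbert function of $\Bbbk[x_0,\dots,x_j]/I$ for a homogeneous ideal $I$. Then $h(k)/\binom{k+j}{j}$ is nonincreasing. Consequently, for $0\leq k\leq k'$,
\[
h(k)\geq\left(\frac{k+1}{k'+1}\right)^jh(k')\geq\left(1-j\,\frac{k'-k}{k'+1}\right)h(k').
\]
\end{lemma}
\begin{proof}
We may assume that $I$ is a monomial ideal. Join each monomial $u$ of degree $k$ to each $x_iu$ by an edge, weighted by the exponent of $x_i$ in $x_iu$. The total weight is $k+j+1$ at each monomial of degree $k$, and $k+1$ at each monomial of degree $k+1$. A divisor of a monomial outside $I$ lies outside $I$. Hence $(k+1)h(k+1)\leq(k+j+1)h(k)$.
\end{proof}

If $W\subset\P^n$ is reduced of pure dimension $j$, we put
\[
\sigma_W(k)=h_W(k)\Big/\binom{k+j}{j}.
\]
A general linear projection $\pi:W\to\P^j$ is finite, and it is generically \'etale on each component. It makes $R_W$ a finite torsion-free module of rank $\deg W$ over the coordinate ring $T$ of $\P^j$. The following lemma contains Chardin's bound $\sigma_W\leq\deg W$ \cite{Ch}.

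\begin{lemma}\label{lem:monotone}
For every graded $T$-submodule $M\subset R_W$, the ratio $\dim M_k/\binom{k+j}{j}$ is nondecreasing, with limit $\rk M$. In particular, $\sigma_W$ is nondecreasing, with limit $\deg W$.
\end{lemma}
\begin{proof}
The limit is clear, and so is the case $j=0$. Let $j\geq1$. The torsion-free sheaf $\mathcal V=\pi_*\O_W$ is locally free along a general line $L\subset\P^j$. The curve $\pi^{-1}(L)$ is flat over $L$ and generically reduced, so it is reduced. Thus $H^0(\mathcal V|_L(-1))=0$, and $\mathcal V|_L\cong\bigoplus\O_L(-a_i)$ with all $a_i\geq0$.

Choose coordinates with $L=V(x_2,\dots,x_j)$, and filter $M\subset H^0_*(\mathcal V)$ by the order of vanishing along $L$. The associated graded module has the same Hilbert function as $M$. It is a $T$-submodule of
\[
H^0_*(\mathcal V|_L)[x_2,\dots,x_j]\cong\bigoplus T(-a_i),
\]
which embeds in $T^{\deg W}$ by a map of degree zero. A graded submodule of $T^{\deg W}$ has the Hilbert function of a direct sum of ideals of $T$. The claim follows by applying Lemma \ref{lem:macaulay} to these ideals.
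\end{proof}

For $j\geq1$ and $k,e\geq0$, the inequality $\sigma_W(k+e)\geq\sigma_W(k)$ gives
\begin{equation}\label{eq:lower}
h_W(k+e)-h_W(k)\ \geq\ e\,\sigma_W(k)\binom{k+j-1}{j-1}\ \geq\ \frac{e\,h_W(k)}{k+1}.
\end{equation}
In particular, $h_W(k)/(k+1)$ is nondecreasing.

We will also use the linear analogue of Kneser's theorem, due to Hou--Leung--Xiang \cite{HLX}. Let $K/F$ be a finite separable field extension, let $V,V'\subset K$ be nonzero $F$-subspaces, and let $VV'$ be the span of their products. Then
\begin{equation}\label{eq:kneser}
\dim_F VV'\geq\dim_F V+\dim_F V'-\dim_F\{z\in K: zVV'\subset VV'\}.
\end{equation}

Estimates like part (2) of the next lemma appear in \cite{CP,Wa}. We include a proof of the version we need.

\begin{lemma}\label{lem:flag}
Let $Y\subset\P^n$ be a variety of codimension $c\leq n-1$. There are varieties $\P^n=Y_0\supset Y_1\supset\dots\supset Y_c=Y$, with $Y_i$ of codimension $i$ and degree $d_i$, and integers $1=\delta_0\leq\delta_1\leq\dots\leq\delta_c$, such that the following hold with $\delta_{c+1}=\infty$.
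\begin{enumerate}
\item $I(Y)_k=I(Y_i)_k$ for $k<\delta_{i+1}$.
\item $n^{-n}d_i\leq\sigma_{Y_i}(k)\leq d_i$ for $k\geq\delta_i-1$.
\item $1-\sigma_{Y_i}(k)/d_i\lesssim\delta_i/(k+1)$ for $k\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $Y_i\neq Y$, choose a form $f\in I(Y)\setminus I(Y_i)$ of least degree. Let $\delta_{i+1}=\deg f$, and let $Y_{i+1}$ be a component of $Y_i\cap V(f)$ that contains $Y$. Then (1) holds, the $\delta_i$ are nondecreasing, and $d_i\leq\delta_1\cdots\delta_i$.

By (1), the Hilbert functions of $Y_i$ and $Y_{i-1}$ agree in degree $\delta_i-1$. Using Lemma \ref{lem:monotone}, we get
\[
\sigma_{Y_i}(\delta_i-1)=\frac{\delta_i+n-i}{n-i+1}\,\sigma_{Y_{i-1}}(\delta_i-1)\geq\frac{\delta_i}{n}\,\sigma_{Y_{i-1}}(\delta_{i-1}-1).
\]
Part (2) follows by induction and Lemma \ref{lem:monotone}.

For (3), put $j=n-i$. Choose general coordinates and project $Y_i$ to $\P^j$ by $x_0,\dots,x_j$. The extension $K/F$ of function fields is separable of degree $d_i$. Let $V\subset K$ be the $F$-span of the functions $f/x_0^{\delta_i}$ with $f\in S_{\delta_i}$. Then $V$ contains $1$ and generates $K$ over $F$. Lemma \ref{lem:monotone}, applied to the submodule generated by $(R_{Y_i})_{\delta_i}$, gives
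\[
\dim V\geq\sigma_{Y_i}(\delta_i)\geq n^{-n}d_i.
\]

Put $t=2n^n$. We claim that $V^t=K$. If not, the stabilizer $K'=\{z: zV^t\subset V^t\}$ is a proper subfield of $K$. The $K'$-vector space $W=K'V$ strictly contains $K'$, so $\dim_F W\geq2\dim_F K'$. Since $W^t=V^t$, each of $W,W^2,\dots,W^t$ has stabilizer $K'$. Repeated use of \eqref{eq:kneser} gives $\dim W^t\geq\frac t2\dim W\geq d_i$, a contradiction.

It follows that $R_{Y_i}$ contains a free $T$-module of rank $d_i$ generated in degree $t\delta_i$. For $k\geq t\delta_i$ we obtain
\[
\frac{\sigma_{Y_i}(k)}{d_i}\geq\binom{k-t\delta_i+j}{j}\Big/\binom{k+j}{j}\geq1-\frac{jt\delta_i}{k+1}.
\]
For $k<t\delta_i$ there is nothing to prove.
\end{proof}

\section{Stable restrictions in arbitrary codimension}\label{sec:main}
In this section we show that quotients of $E_Y$ of bounded slope come from $X$, and we deduce the restriction theorem.

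\begin{notation}
We fix a smooth variety $X\subset\P^n$, an integer $m\geq\deg X$ with $H^1(\I_X(k))=0$ for $k\geq m$, and a subvariety $Y\subsetneq X$ of positive dimension. We write $R=R_Y$, $s=s(Y)$, $\nu=\nu(Y)$ and $\beta=\beta(Y)$. We fix a form $g\in S_\nu$ whose image in $R$ is a nonzero element of the conductor. The data $Y_i,d_i,\delta_i$ are those of Lemma \ref{lem:flag}. Finally, $\rho=\frac12(n+1)^{-n}$.
\end{notation}

\subsection{Fibers of rational functions}
The conductor enters the comparison between $Y$ and $Y_i$ through the next two lemmas.

\begin{lemma}\label{lem:fiber}
Let $P,Q\in S_e$ define a rational function $\phi=P/Q$ on $Y$ with $d\phi\neq0$. For general $\lambda\in\Bbbk$, let $A$ and $A_i$ be the reduced closures of the locus $\{P=\lambda Q,\ gQ\neq0\}$ in $Y$ and in $Y_i$. Let $\mathfrak a\subset R$ be the ideal of $A$, and put $J=\{u\in R: uQ\in(P-\lambda Q)R\}$. Then:
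\begin{enumerate}
\item $A_i$ is nonempty of pure codimension one in $Y_i$, and $\deg A=\htt(\phi)\deg Y$;
\item $g\mathfrak a\subset J\subset\mathfrak a$;
\item $h_A(k)=h_{A_i}(k)$ whenever $k+e+\nu<\delta_{i+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\overline A$ be the divisor of zeros of $\phi-\lambda$ on $\overline Y$. A given prime divisor occurs in $\overline A$ for at most one $\lambda$. So for general $\lambda$, neither $gQ$ nor $d\phi$ vanishes along a component of $\overline A$. Hence $\overline A$ is reduced and maps birationally onto $A$. Since $A\subset A_i$ and $P-\lambda Q$ does not vanish identically on $Y_i$, this proves (1).

The inclusion $J\subset\mathfrak a$ is clear. If $u\in S_k$ vanishes on $A$, then $u/(\phi-\lambda)$ has no poles on $\overline Y$, so it lies in $(\overline R_Y)_k$. Multiplying by $g$, we find a form $u'$ with
\[
guQ-(P-\lambda Q)u'\in I(Y)_{k+e+\nu}.
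\]
This proves (2). If $k+e+\nu<\delta_{i+1}$, the same form lies in $I(Y_i)$, and therefore $u$ vanishes on $A_i$. As $A\subset A_i$, we obtain (3).
\end{proof}

\begin{lemma}\label{lem:upper}
For all $i$, all $k\geq0$ and all $e\geq1$, we have
\[
h_Y(k+e)-h_Y(k)\leq(e+\nu)\,d_i\binom{k+e+n-i-1}{n-i-1}.
\]
\end{lemma}
\begin{proof}
A general form $f$ of degree $e+\nu$ has a reduced divisor on $\overline Y$. Let $D\subset D_i$ be its reduced zero loci in $Y$ and $Y_i$. The map $u\mapsto gu/f$ embeds the degree $k+e$ part of $I(D)/I(Y)$ into $R_k$. Hence $h_Y(k+e)-h_Y(k)\leq h_D(k+e)\leq h_{D_i}(k+e)$. Now apply Lemma \ref{lem:monotone} to $D_i$, which has degree at most $(e+\nu)d_i$.
\end{proof}

\subsection{Maps of small height}
We first bound the degree of the forms needed to define a map. The bound does not involve $X$ or $s$.

\begin{prop}\label{prop:forms}
A rational map $\psi:Y\dashrightarrow\P^N$ with nonzero differential is defined by forms of degree $\lesssim\htt(\psi)+\nu$.
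\end{prop}
\begin{proof}
Let $D$ be a member of the linear system of $\psi$ on $\overline Y$. Let $e_1$ be the least integer such that $e_1H-D$ is linearly equivalent to an effective divisor. Then $e_1\geq1$, and $\psi$ is defined by elements of $(\overline R_Y)_{e_1}$. After multiplication by $g$, it is defined by forms of degree $e=e_1+\nu$. We may assume that $e_1>\nu$, so that $e+\nu\leq3e_1$. We must show that $e_1\lesssim\htt(\psi)$.

Let $P,Q$ be general linear combinations of these forms. The corresponding members of the linear system have no common component, and $\phi=P/Q$ satisfies $d\phi\neq0$. Take $A$ and $A_i$ as in Lemma \ref{lem:fiber}, and consider
\[
\theta(k)=\frac{(k+1)h_A(k)}{h_Y(k)}.
\]
The reduced divisor $\overline A$ is linearly equivalent to $D$. By the choice of $e_1$, a form of degree $e_1-1$ that vanishes on $A$ must vanish on $Y$. Therefore
\[
\theta(e_1-1)=e_1,\qquad\lim_{k\to\infty}\theta(k)=\dim(Y)\htt(\psi).
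\]
The intervals $[\delta_i-1,\delta_{i+1}-1]$ cover $[0,\infty)$, and there are at most $n$ of them. So it suffices to prove that
\[
\theta(k)\lesssim\theta(k')\qquad\text{whenever}\quad\max\{e_1,\delta_i\}-1\leq k\leq k'\leq\delta_{i+1}-1.
\]

Put $k''=\max\{k,k'-3e_1\}$. Then $k'+1\leq4(k''+1)$. Since $h_A$ is nondecreasing, Lemma \ref{lem:macaulay} applied to $h_Y$ gives $\theta(k'')\leq4^n\theta(k')$. If $k''=k$, we are done. Otherwise $k''+e+\nu<\delta_{i+1}$. For $l=k$ and $l=k''$, Lemmas \ref{lem:flag}(1) and \ref{lem:fiber}(3) then give
\[
\theta(l)=\frac{(n-i)(l+1)}{l+n-i}\cdot\frac{\sigma_{A_i}(l)}{\sigma_{Y_i}(l)}.
\]
The first factor lies in $[1,n]$, the function $\sigma_{A_i}$ is nondecreasing, and $\sigma_{Y_i}(l)$ lies in $[n^{-n}d_i,d_i]$. Hence $\theta(k)\lesssim\theta(k'')$.
\end{proof}

Next we show that a pencil without fixed components on $X$ acquires only a small fixed divisor on $\overline Y$.

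\begin{prop}\label{prop:base}
Let $P_0,Q_0\in H^0(X,\O(t))$ be sections whose divisors have no common component. Suppose that $\phi_0=P_0/Q_0$ restricts to a rational function on $Y$ with nonzero differential. Then
\[
1-\frac{\htt(\phi_0|_Y)}{t}\lesssim\left(\frac{t+m+\nu}{s}\right)^{\rho}.
\]
\end{prop}
\begin{proof}
Put $z=t+m+\nu$. We may assume that $s\geq100z$. Choose an integer $l$, nonzero in $\Bbbk$, such that $e=lt$ lies in $[\sqrt{zs},3\sqrt{zs}]$. Then
\begin{equation}\label{eq:sizes}
e\geq\max\{m,\nu\},\qquad s-1-2e\geq m,\qquad\frac\nu e+\frac es\leq4\sqrt{z/s}.
\end{equation}
Since $e\geq m$, the sections $P_0^l$ and $Q_0^l$ are restrictions of forms $P,Q\in S_e$. Apply Lemma \ref{lem:fiber} to $P$ and $Q$. For $k\geq e$, define
\[
N(k)=h_Y(k+e)-h_Y(k),\qquad U(k)=\dim\bigl(R/(P,Q)\bigr)_{k+e},\qquad w(k)=1-\frac{h_A(k)}{N(k)}+\frac\nu e.
\]
By Lemma \ref{lem:fiber}(1),
\begin{equation}\label{eq:limit}
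\lim_{k\to\infty}w(k)=1-\frac{\htt(\phi_0|_Y)}t+\frac\nu e.
\end{equation}
We will show that $w$ is small in one degree and then that it stays small.

\emph{Step 1: comparison of $w$ with $U/N$.} The exact sequence
\[
0\to(R/J)(-e)\xrightarrow{\ Q\ }R/(P-\lambda Q)\to R/(P,Q)\to0
\]
shows that $N(k)-U(k)=\dim(R/J)_k$. We also have $\dim(R/g\mathfrak a)_k=h_Y(k)-h_Y(k-\nu)+h_A(k-\nu)$. Thus Lemma \ref{lem:fiber}(2) gives
\[
h_A(k)\leq N(k)-U(k)\leq h_A(k)+h_Y(k)-h_Y(k-\nu).
\]
By Lemma \ref{lem:macaulay} and \eqref{eq:lower},
\[
h_Y(k)-h_Y(k-\nu)\leq\frac{n\nu\,h_Y(k)}{k+1}\leq\frac{n\nu}eN(k).
\]
Hence $h_A(k)\leq N(k)$, $0\leq w(k)\leq2$, and
\begin{equation}\label{eq:compare}
\frac{U(k)}{N(k)}+\frac\nu e\leq w(k)\leq\frac{U(k)}{N(k)}+(n+1)\frac\nu e.
\end{equation}

\emph{Step 2: the initial value.} Let $k_0=s-1-e$, so that $k_0\geq e+m$. The rings $R$ and $R_X$ agree in degrees less than $s$. If $u\in J_{k_0}$, then $P-\lambda Q$ therefore divides $uQ$ on $X$. The divisors of $P-\lambda Q$ and $Q$ on $X$ have no common component, so
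\[
u/(P-\lambda Q)\in H^0(X,\O(k_0-e))=(R_X)_{k_0-e}.
\]
Thus $J$ agrees with $(P-\lambda Q)$ in degree $k_0$. Let $h$ be the Hilbert function of $R/(P-\lambda Q)$. Then $N(k_0)=h(s-1)$ and $U(k_0)=h(s-1)-h(k_0)$. Lemma \ref{lem:macaulay} gives $U(k_0)/N(k_0)\leq ne/s$. By \eqref{eq:sizes} and \eqref{eq:compare},
\begin{equation}\label{eq:start}
w(k_0)\lesssim\sqrt{z/s}.
\end{equation}

\emph{Step 3: polynomial growth.} Let $e\leq k\leq k'$. Lemma \ref{lem:macaulay} gives $U(k')\leq(k'/k)^nU(k)$. Together with \eqref{eq:lower}, it also gives
\[
N(k)\leq\Bigl(\bigl(1+\tfrac e{k+1}\bigr)^n-1\Bigr)h_Y(k)\leq\frac{2^ne\,h_Y(k)}{k+1}\leq\frac{2^ne\,h_Y(k')}{k'+1}\leq2^nN(k').
\]
By \eqref{eq:compare}, we conclude that
\begin{equation}\label{eq:growth}
w(k')\lesssim(k'/k)^n\,w(k).
\end{equation}

\emph{Step 4: growth within one range.} Let $e\leq k\leq k'$ with $k'+2e<\delta_{i+1}$, and put $j=n-i$. In these degrees $N$ and $h_A$ can be computed on $Y_i$ and $A_i$, by Lemmas \ref{lem:flag}(1) and \ref{lem:fiber}(3). From \eqref{eq:lower} for $Y_i$ and from Lemma \ref{lem:upper}, we get
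\[
\frac{h_A(k)}{N(k)}\leq\frac{\sigma_{A_i}(k)}{e\,\sigma_{Y_i}(k)},\qquad
\frac{h_A(k')}{N(k')}\geq\frac{\sigma_{A_i}(k')}{(e+\nu)d_i}\cdot\frac{\binom{k'+j-1}{j-1}}{\binom{k'+e+j-1}{j-1}}.
\]
Since $\sigma_{A_i}$ is nondecreasing,
\[
\frac{h_A(k')}{N(k')}\geq\frac{h_A(k)}{N(k)}\cdot\frac e{e+\nu}\cdot\frac{\sigma_{Y_i}(k)}{d_i}\cdot\frac{\binom{k'+j-1}{j-1}}{\binom{k'+e+j-1}{j-1}}.
\]
All four factors lie in $[0,1]$. The first two differ from $1$ by at most $w(k)$, and the last differs from $1$ by at most $ne/k$. The third is estimated in Lemma \ref{lem:flag}(3). Therefore
\begin{equation}\label{eq:range}
w(k')\lesssim w(k)+\frac{\delta_i+e}{k}.
\end{equation}

\emph{Step 5: crossing a range.} We claim that
\begin{equation}\label{eq:cross}
w(k')\lesssim w(k)^{1/(n+1)}\qquad\text{whenever}\quad\max\{e,\delta_i\}\leq k\leq k'\leq\delta_{i+1}.
\end{equation}
Put $\omega=w(k)^{1/(n+1)}$. The claim is trivial if $\omega\geq1$, and it follows from \eqref{eq:growth} if $\omega=0$. Otherwise let $k_1=\lceil k/\omega\rceil\leq2k/\omega$. By \eqref{eq:growth}, we have $w\lesssim\omega^{-n}w(k)=\omega$ on the interval $[k,4k_1]$. If $k'>4k_1$, put $k_2=k'-3e$. Then $k_2>k'/4>k_1$ and $k_2+2e<\delta_{i+1}$. By \eqref{eq:growth} and \eqref{eq:range},
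\[
w(k')\lesssim w(k_2)\lesssim w(k_1)+2k/k_1\lesssim\omega.
\]
This proves \eqref{eq:cross}.

Starting from \eqref{eq:start}, we reach any $k\geq k_0$ with at most $n$ applications of \eqref{eq:cross}. Hence $w(k)\lesssim(z/s)^\rho$ for all $k\geq k_0$, and the proposition follows from \eqref{eq:limit}.
\end{proof}

We combine the two propositions to extend maps from $Y$ to $X$.

\begin{prop}\label{prop:extend}
There is an effective constant $C_n\geq3$, depending only on $n$, with the following property. For $b\geq1$, put
\[
\eta=\eta(Y,b)=\beta+C_nm\left(\frac{m(b+\nu)}s\right)^\rho.
\]
Every rational map $\psi:Y\dashrightarrow\P^N$ of height at most $b$ is the restriction of a rational map $\Psi:X\dashrightarrow\P^N$, defined at the generic point of $Y$, such that
\[
|\htt(\psi)-\htt(\Psi)|\leq\eta\htt(\Psi).
\]
\end{prop}
\begin{proof}
A constant map has a constant extension. Suppose that $\psi$ is nonconstant with zero differential. Then $p>0$, and $\psi$ is obtained from another rational map by raising the coordinates to the $p$-th power. This operation multiplies heights by $p$, both on $Y$ and on $X$. By induction on the integer $\htt(\psi)\deg Y$, we may therefore assume that $\psi$ has nonzero differential.

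By Proposition \ref{prop:forms}, the map $\psi$ is defined by forms of degree $\lesssim b+\nu$. The same forms define a map $\Psi$ on $X$, and $\htt(\Psi)\lesssim b+\nu$. After removing fixed components, $\Psi$ is given by sections of a line bundle $M$ on $X$. Their base scheme $Z$ has codimension at least two and does not contain $Y$. Let $B$ be the fixed divisor of the pullbacks of these sections to $\overline Y$. Then
\[
\htt(\Psi)=\mu_X(M),\qquad\htt(\psi)=\mu_Y(M_Y)-\mu_Y(B),\qquad|\mu_Y(M_Y)-\mu_X(M)|\leq\beta\mu_X(M).
\]

It remains to bound $\mu_Y(B)$. Let $t=1+\mu_X(M)\deg X$, so that $t\leq2m\htt(\Psi)$. By Lemma \ref{lem:cones}, the line bundle $M^{-1}(t-1)$ is globally generated, and hence so is $\I_{Z/X}(t-1)$. The sections of $\I_{Z/X}(t)$ therefore define an immersion of $X\setminus Z$. Two general such sections $P_0,Q_0$ satisfy the hypotheses of Proposition \ref{prop:base}. Their divisors on $\overline Y$ both contain $B$, so
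\[
0\leq\mu_Y(B)\leq t-\htt\bigl((P_0/Q_0)|_Y\bigr)\lesssim t\left(\frac{t+m+\nu}s\right)^\rho\lesssim m\htt(\Psi)\left(\frac{m(b+\nu)}s\right)^\rho.\qedhere
\]
\end{proof}

\subsection{Extending quotient sheaves}
We call a vector bundle $E$ on $X$ \emph{$a$-regular} if it is $a$-regular as a sheaf on $\P^n$ in the sense of Castelnuovo--Mumford. In this case \cite[Prop.~1.8.8]{Laz} provides a presentation
\begin{equation}\label{eq:presentation}
\O_X(-1)^{N_1}\to\O_X^{N_0}\to E(a)\to0.
\end{equation}
We say that a torsion-free quotient $G$ of $E$ \emph{extends} a torsion-free quotient $G'$ of $E_Y$ if $G$ is locally free at the generic point of $Y$ and induces the quotient $G'$ there.

\begin{thm}\label{thm:quotients}
Let $E$ be an $a$-regular vector bundle on $X$. Let $b\geq1$, and suppose that $\eta=\eta(Y,b)\leq\frac12$. Then every torsion-free quotient $G'$ of $E_Y$ of rank $q>0$ with $q\mu_Y(G'(a))\leq b$ is extended by a torsion-free quotient $G$ of $E$ such that
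\[
|\mu_Y(G'(a))-\mu_X(G(a))|\leq\eta\,\mu_X(G(a)).
\]
\end{thm}
\begin{proof}
Let $\mathbb G\to X$ be the Grassmann bundle of rank $q$ quotients of $E(a)$. The presentation \eqref{eq:presentation} embeds $\mathbb G$ in $X\times\P^N$, where $\P^N$ is the space of functionals on $\bigwedge^q\Bbbk^{N_0}$ up to scale. The image is cut out by the Pl\"ucker quadrics and by equations of bidegree $(1,1)$. The latter say that the functional kills $v\wedge\bigwedge^{q-1}\Bbbk^{N_0}$ for each column $v$ of the presentation matrix.

The sheaf $G'$ is locally free in codimension one. It defines a rational section of $\mathbb G$ over $Y$, and so a map $\psi:Y\dashrightarrow\P^N$ of height $q\mu_Y(G'(a))$. Let $\Psi$ be the extension given by Proposition \ref{prop:extend}, and let $M$ be the line bundle of its linear system without fixed components. Since $\eta\leq\frac12$, we have $\mu_X(M)\leq2b$.

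Substituting $\Psi$ into the equations of $\mathbb G$ gives sections of $M^2$ and $M(1)$ that vanish on $Y$. Both line bundles have degree at most $4bm$. On the other hand, $\eta\leq\frac12$ and $C_n\geq3$ force $s\geq6bm$. By Lemma \ref{lem:cones}, these sections vanish identically. Thus $\Psi$ defines a rational section of $\mathbb G$ over $X$. The corresponding torsion-free quotient $G$ of $E$ extends $G'$ and satisfies $\det(G(a))=M$. The inequality now follows from Proposition \ref{prop:extend}.
\end{proof}

\begin{thm}\label{thm:main}
There is an effective constant $\kappa$, depending only on $n$, with the following property. Let $E$ be a slope stable, $a$-regular vector bundle of rank $r\geq2$ on $X$, and put $b=\max\{1,r\mu_X(E(a))\}$. Then $E_Y$ is slope stable if
\[
s(Y)\geq (rbm)^{\kappa}\,(\nu(Y)+1)\qquad\text{and}\qquad\beta(Y)\leq\frac1{6rbm}.
\]
\end{thm}
\begin{proof}
The first hypothesis gives $m(b+\nu)/s\leq(rbm)^{1-\kappa}$. Since $rbm\geq2$, we can choose $\kappa$ in terms of $C_n$ and $\rho$ so that the two hypotheses imply
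\[
\eta=\eta(Y,b)<\frac1{3rbm}.
\]

Put $\mu=\mu_X(E(a))$. The line bundle $\det(E(a))$ is globally generated, so $\mu\geq0$ and $\mu_Y(E_Y(a))\leq(1+\eta)\mu$. Suppose that $E_Y$ is not stable. Then it has a torsion-free quotient $G'$ of rank $0<q<r$ with
\[
q\mu_Y(G'(a))\leq(1+\eta)q\mu\leq r\mu\leq b.
\]
Let $G$ be the extension given by Theorem \ref{thm:quotients}. Since $E$ is stable, $q\mu_X(G(a))-q\mu$ is a positive integer multiple of $1/(r\deg X)$. Hence
\[
(1-\eta)\left(q\mu+\frac1{rm}\right)\leq q\mu_Y(G'(a))\leq(1+\eta)q\mu.
\]
This gives $\frac1{rm}\leq\eta\left(2q\mu+\frac1{rm}\right)\leq3b\eta$, a contradiction.
\end{proof}

\section{Applications}\label{sec:appl}
To apply Theorem \ref{thm:main} one must bound $\nu(Y)$. If $Y$ is normal, then $\overline R_Y/R_Y$ is the finite length module $H^1_*(\I_Y)$. So $\nu(Y)\leq k$ as soon as all forms of degree $k$ annihilate this module.

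\subsection{Subvarieties of projective space}
For $X=\P^n$ we have $\beta(Y)=0$, and we may take $m=1$. A globally generated bundle with $c_1=0$ is trivial, so $b=c_1(E(a))$ in Theorem \ref{thm:main}. Taking $\nu(Y)=0$ gives the first corollary.

\begin{cor}\label{cor:pn}
Let $E$ be a slope stable, $a$-regular bundle of rank $r\geq2$ on $\P^n$. Then $E|_Y$ is slope stable for every projectively normal subvariety $Y$ of positive dimension that lies on no hypersurface of degree less than $\bigl(r\,c_1(E(a))\bigr)^\kappa$.
\end{cor}

For instance, a smooth curve defined by the maximal minors of a $t\times(t+n-2)$ matrix of linear forms is projectively normal and has $s=t$. So $E$ is stable on all such curves once $t$ is large.

\begin{cor}\label{cor:liaison}
Fix a slope stable bundle $E$ on $\P^3$ and a liaison class of space curves. There is an integer $s_0$ such that $E|_C$ is stable for every smooth connected curve $C$ in this class with $s(C)\geq s_0$.
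\end{cor}
\begin{proof}
Within a liaison class, the module $H^1_*(\I_C)$ is constant up to shift and duality \cite{Ra}. Its annihilator is therefore constant, and $\nu(C)$ is bounded.
\end{proof}

The next example shows that the dependence on $\nu(Y)$ cannot be improved.

\begin{example}\label{ex:sharp}
For $n,t\geq2$, let $C\subset\P^n$ be the closure of the image of
\[
u\mapsto(1:u:u^t:\dots:u^{t^{n-1}}).
\]
Distinct monomials of the same degree $k<t$ restrict to distinct powers of $u$, while $x_1^t-x_0^{t-1}x_2$ vanishes on $C$. Hence $s(C)=t$. The space $(\overline R_C)_k$ is spanned by the $u^l$ with $0\leq l\leq kt^{n-1}$. We can write $l=\sum_{i=1}^na_it^{i-1}$ with $0\leq a_i<t$ for $i<n$ and $0\leq a_n\leq k$. So $x_0^{(n-1)(t-1)}$ lies in the conductor, and
\[
s(C)\geq\frac{\nu(C)+1}{n-1}.
\]
However, $\overline C\cong\P^1$ carries no stable bundle of rank at least two. Thus, for any $E$ of rank at least two on $\P^n$, no condition $s(Y)\geq f(\nu(Y))$ with $f(\nu)=o(\nu)$ implies that $E_Y$ is stable.
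\end{example}

\subsection{Zero loci of vector bundles}
We return to an arbitrary smooth variety $X\subset\P^n$. When $F$ is trivial, the next result is the theorem of Mehta--Ramanathan for stable bundles and normal complete intersections of equal degrees.

\begin{cor}\label{cor:zero}
Let $E$ be a slope stable bundle on $X$, and let $F$ be any vector bundle of rank $c$, where $0<c<\dim X$. If $t\gg0$, then $E|_Y$ is slope stable for every normal variety $Y$ of codimension $c$ that is the zero scheme of a section of $F(t)$.
\end{cor}
\begin{proof}
The Koszul complex resolves $\I_{Y/X}$ by the bundles $\bigwedge^iF^\vee\otimes\O(-it)$ for $1\leq i\leq c$. So $H^1_*(\I_{Y/X})$ has a filtration whose $i$-th factor is a subquotient of a shift of $H^i_*(\bigwedge^iF^\vee)$. These modules have finite length, as does $H^1_*(\I_X)$. Hence the length of $H^1_*(\I_Y)$, and with it $\nu(Y)$, is bounded independently of $t$ and $Y$.

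Similarly, $H^0(\I_{Y/X}(k))=0$ if $H^{i-1}(\bigwedge^iF^\vee\otimes\O(k-it))=0$ for all $i$. By Serre duality and Serre vanishing, this gives $s(Y)\geq t-t_0$, where $t_0$ depends only on $X$ and $F$.

Finally, $[Y]=c_c(F(t))=t^cH^c+O(t^{c-1})$. So the functional $D\mapsto\mu_Y(\O(D)_Y)$ on $N^1(X)_{\mathbb R}$ depends only on $t$ and converges to $\mu_X$. The effective real classes with $\mu_X=1$ form a bounded set, so $\beta(Y)\to0$. Theorem \ref{thm:main} now applies for $t\gg0$.
\end{proof}

\subsection{Maximal subsheaves and moduli}
Theorem \ref{thm:quotients} also gives information when $E$ is not stable. A torsion-free quotient is called \emph{minimal} if it has the least slope among quotients of its rank. Equivalently, its kernel is a maximal subsheaf.

\begin{prop}\label{prop:sections}
Let $E$ be a vector bundle on $X$. There is an $\varepsilon>0$ such that the following hold whenever $\beta(Y)+(\nu(Y)+1)/s(Y)<\varepsilon$.
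\begin{enumerate}
\item Every minimal quotient of $E_Y$ is extended by a minimal quotient of $E$.
\item The restriction map $H^0(X,E)\to H^0(\overline Y,E_Y)$ is bijective.
\end{enumerate}
In (2), the number $\varepsilon$ can be chosen uniformly as $E$ varies in a bounded family.
\end{prop}
\begin{proof}
Choose $a\geq1$ such that $E$ and $E^\vee\oplus\O_X$ are $a$-regular. For fixed $b$, we can make $\eta=\eta(Y,b)$ and $1/s$ as small as we like by shrinking $\varepsilon$.

(1) Let $G_0$ be a minimal quotient of $E$ of rank $q$. Put $h=q\mu_X(G_0(a))$ and $b=2h+1$. If $s>hm$, then by Lemma \ref{lem:cones} no nonzero Pl\"ucker coordinate of $G_0$ vanishes on $Y$. So $G_0$ induces a quotient of $E_Y$ whose Pl\"ucker map has height at most $(1+\eta)h$. A minimal quotient $G'$ of $E_Y$ of rank $q$ therefore satisfies $q\mu_Y(G'(a))\leq(1+\eta)h$. By Theorem \ref{thm:quotients}, it has an extension $G$ with
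\[
h\leq q\mu_X(G(a))\leq\frac{1+\eta}{1-\eta}\,h.
\]
Both $h$ and $q\mu_X(G(a))$ lie in $\frac1{\deg X}\mathbb Z$, so they are equal when $\eta$ is small.

(2) The bundle $E$ embeds in a direct sum of copies of $\O_X(a)$. By Lemma \ref{lem:cones}, restriction is injective if $s>am$. A section $v$ of $E_Y$ defines a quotient $(v,1):E_Y^\vee\oplus\O_{\overline Y}\to\O_{\overline Y}$. Theorem \ref{thm:quotients}, with $b=a$, extends it to a rank one quotient $G$ of $E^\vee\oplus\O_X$ with $\mu_X(G)\leq a\eta/(1-\eta)$. For small $\eta$ this forces $\mu_X(G)\leq0$. The nonzero map $\O_X\to G^{\vee\vee}$ is then an isomorphism, and the composition $E^\vee\to G^{\vee\vee}\cong\O_X$ extends $v$. The choice of $\varepsilon$ here depends only on $a$ and $X$.
\end{proof}

The last result should be compared with Paoletti's embedding of moduli spaces of rank two bundles on $\P^3$, which uses complete intersection curves of very unequal degrees \cite{Pa}.

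\begin{cor}\label{cor:moduli}
Let $\mathcal M$ be the moduli space of slope stable vector bundles on $X$ with fixed rank $r\geq2$ and fixed numerical Chern classes. There is an $\varepsilon>0$ with the following property. For every smooth curve $C\subsetneq X$ with $\beta(C)+(\nu(C)+1)/s(C)<\varepsilon$, restriction defines an injective morphism from $\mathcal M$ to the moduli space of stable bundles on $C$.
\end{cor}
\begin{proof}
The bundles parametrized by $\mathcal M$ form a bounded family \cite{La}, so they are all $a$-regular for a single $a$. By Theorem \ref{thm:main}, their restrictions are all stable when $\varepsilon$ is small, and restriction defines a morphism of moduli spaces. The bundles $E^\vee\otimes E'$ with $E,E'\in\mathcal M$ also form a bounded family. After shrinking $\varepsilon$, Proposition \ref{prop:sections}(2) gives $\Hom(E,E')=\Hom(E|_C,E'|_C)$. If $E|_C\cong E'|_C$, there is thus a nonzero map between the stable bundles $E$ and $E'$ of the same slope, and it is an isomorphism.
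\end{proof}

\end{document}
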